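\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{bigconj}[bigthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem*{out}{Outline}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}

\begin{document}
\title[Poincar\'e diagonals and Whitehead torsion]{Poincar\'e Complex Diagonals\\ and\\ Whitehead Torsion}
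\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite orientable Poincar\'e complex $M$ of dimension $4k+1\ge 5$, we show that Klein's obstruction $\mu_M$ to a Poincar\'e embedding of the diagonal is a trace of the Whitehead torsion of $M$. We deduce that the diagonal embeds if $M$ is simple, with no condition on the fundamental group. It also embeds whenever the fundamental group satisfies the $K$-theoretic Farrell--Jones conjecture. In the other odd-dimensional cases we determine the values that $\mu_M$ can take, up to enlargement of the group. These include conjugacy classes of elements of infinite order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e diagonals}
If $M$ is a closed smooth $d$-manifold, then cutting $M\times M$ along the boundary of a neighborhood of the diagonal gives a splitting
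\[
M\times M\simeq D(\xi)\cup_{S(\xi)}C
\]
into a disk bundle and a complement. The same formula makes sense for a Poincar\'e complex, with $\xi$ a $(d-1)$-spherical fibration and $(C,S(\xi))$ a Poincar\'e pair. It is then called a \emph{Poincar\'e embedding of the diagonal}. Throughout this paper, Poincar\'e complexes are finite and connected. We write $\pi$ for the fundamental group and $w\colon\pi\to\{\pm1\}$ for the orientation character.

Klein \cite{Klein} defined an obstruction $\mu_M\in\tilde Q_d(\pi)$ which, for $d\ge4$, vanishes if and only if such an embedding exists. The main theorem of Klein and Naef \cite{KN} identifies the transfer of $\mu_M$ with the Hattori--Stallings trace of Wall's finiteness obstruction. For a finite complex the transfer is therefore zero, and they conjecture that $\mu_M$ is zero as well. Their conjecture also covers finitely dominated spaces whose group satisfies the Bass trace conjecture. A proof of the latter for all groups has been announced in \cite{OpenAI}, but it gives no information on the kernel of the transfer.

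Our subject is the part of $\mu_M$ which lies in that kernel.

\subsection{The diagonal obstruction}
Let $\F$ be the field with two elements and $\bar\pi$ the set of conjugacy classes of $\pi$. Let $\tilde\F\langle\bar\pi\rangle$ be the vector space on $\bar\pi$ modulo the trivial class, and put
\[
\bar Q(\pi):=\tilde\F\langle\bar\pi\rangle\big/\big([g]=[g^{-1}]\big)=\tilde Q_d(\pi)\otimes\F .
\]
Both spaces carry the squaring operator $\Phi[g]=[g^2]$. An element of $\pi$, or its class, is \emph{real} if it is conjugate to its inverse.

The kernel of the transfer is spanned by elements of order two, one for each nontrivial real class with $(-1)^dw(g)=-1$ (see \S\ref{sec:obs}). It injects into $\bar Q(\pi)$. We may therefore regard
\[
\mu_M\in\bar Q(\pi)
\]
as a sum of real classes. If $M$ is orientable and $d$ is even, the sum is empty. If $M$ is orientable and $d$ is odd, the theorem of \cite{KN} excludes no real class.

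\subsection{Whitehead torsion}
Let $\tau(M)\in\Wh(\pi)$ be the torsion of the Poincar\'e duality chain equivalence. One calls $M$ \emph{simple} if $\tau(M)=0$. These are the Poincar\'e complexes used in Wall's book \cite{Wall}. We say that an element of $\Wh(\pi)$ is \emph{rationally trivial} if it maps to zero in $K_1(\Q\pi)/\{\pm\pi\}$.

\begin{hypo}\label{hypo}
$M$ is an orientable Poincar\'e complex, and at least one of the following holds:
\begin{itemize}
\item $\tau(M)$ is rationally trivial (for example, $M$ is simple);
\item $\pi$ satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients in $\Z$ and in $\Q$.
\end{itemize}
\end{hypo}

Our first main result is the following.

\begin{bigthm}\label{thm:A}
Suppose that $M$ satisfies Hypothesis \ref{hypo} and has dimension $4k+1\ge5$. Then the diagonal of $M$ admits a Poincar\'e embedding.
\end{bigthm}

\begin{rem}
The first alternative puts no condition on $\pi$. The second puts no further condition on $M$. It holds for hyperbolic, CAT(0) and virtually solvable groups, for lattices in connected Lie groups, and for mapping class groups; see \cite{Lueck}.
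\end{rem}

\subsection{The sign trace}
Let $\Sph$ be the sphere spectrum and write $\Sph[X]=\Sigma^\infty X_+$. The topological Dennis trace, followed by the projection of the free loop space $LB\pi$ to its set of components, gives a homomorphism
\[
K_1(\Z\pi)\cong K_1(\Sph[\pi])\longrightarrow\pi_1\Sph[LB\pi]\longrightarrow\pi_1\Sph[\bar\pi]=\F\langle\bar\pi\rangle .
\]
The units $\pm g$ are sent into the summand of the constant loops. We obtain a natural homomorphism
\[
\eta\colon\Wh(\pi)\to\tilde\F\langle\bar\pi\rangle ,
\]
which we call the \emph{sign trace}. Let $\bar\eta$ be its composite with the projection to $\bar Q(\pi)$.

Theorem \ref{thm:A} rests on our second main result. It is a counterpart in $K_1$ of the Klein--Naef formula, and it computes $\mu_M$ itself rather than its transfer.

\begin{bigthm}\label{thm:B}
For every orientable Poincar\'e complex $M$ of dimension $4k+1\ge5$,
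\[
\mu_M=\bar\eta(\tau(M)).
\]
\end{bigthm}

\begin{rem}
Naef and Safronov \cite{NaefSafronov} show that the Dennis trace in $H_1(LM,M)$ of the torsion of a homotopy equivalence of manifolds obstructs its compatibility with the diagonal embeddings; see also \cite{KP}. Those results compare embeddings which already exist. The sign trace uses a different part of the topological Dennis trace, namely the multiples of the Hopf map.
\end{rem}

\subsection{The other odd-dimensional cases}
Without orientability, or in dimension $4k+3$, the obstruction need not vanish even for simple complexes. The next result gives all the restrictions on it that can be expressed in terms of conjugacy.

\begin{bigthm}\label{thm:C}
Let $\pi$ be finitely presented, let $d\ge5$ be odd and let $y\in\bar Q(\pi)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $y$ is a sum of real classes and $\Phi y=y$.
\item[(ii)] There are a Poincar\'e complex $M$ of dimension $d$ and a monomorphism $j\colon\pi\to\pi_1M$, injective on conjugacy classes, such that $\mu_M=j_*y$.
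\end{enumerate}
In \textup{(ii)} one can take $M$ to be simple, and also orientable if $d\equiv3\pmod4$.
\end{bigthm}

\begin{bigcor}\label{cor:D}
In every odd dimension $d\ge5$ there is a simple Poincar\'e complex $M$, orientable if $d\equiv3\pmod 4$, such that $\pi_1M$ is metabelian without odd torsion and $\mu_M$ is the class of an element of infinite order.
\end{bigcor}

\begin{bigcor}\label{cor:E}
Let $d\ge4$. The diagonal embeds for every $d$-dimensional complex satisfying Hypothesis \ref{hypo} if and only if $d\not\equiv3\pmod4$.
\end{bigcor}

Theorem \ref{thm:A} falls short of the following statement, which it reduces to the Farrell--Jones conjecture for $K_1$. We also do not treat finitely dominated spaces which are not homotopy finite.

\begin{bigconj}
The diagonal of every orientable Poincar\'e complex of dimension $4k+1\ge5$ admits a Poincar\'e embedding.
\end{bigconj}

Several ideas below are borrowed. Invariance under squaring is modeled on Bass's argument for traces of idempotents \cite{Bass}. The passage to an acyclic group follows Berrick, Chatterji and Mislin \cite{BCM}. The forms used for Theorem \ref{thm:C} are of the type in Cappell's work on the infinite dihedral group \cite{Cappell}, and the isometry between them is a relation from Clauwens's theory of the Arf invariant; see \cite{Wolters}. Dihedral groups already distinguish Poincar\'e complexes from manifolds in Milnor's theorem on free actions on spheres \cite{Milnor}.

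\begin{out}
Section \ref{sec:prelim} collects the results we quote. In \S\ref{sec:m} we compute $\mu_M$ on the chain level. In \S\ref{sec:dickson} we relate the answer to Dickson invariants and to the sign trace. Section \ref{sec:sign} contains two vanishing results for the sign trace. The theorems above are deduced in \S\ref{sec:proofs}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

We write $C_2$ for the group of order two, $T$ for its generator, and $N$ for the norm map from homotopy orbits to homotopy fixed points.

\subsection{The obstruction}\label{sec:obs}
A stable $\Gamma$-map $f$ from $X$ to $Y$ has a Hopf invariant $H(f)$, which is a stable $\Gamma$-map from $X$ to $D_2Y=(Y\wedge Y)_{hC_2}$. Its defining equation \cite[\S5]{Klein}, \cite{CR} gives
\begin{equation}\label{eq:hopf}
N\circ H(f)=(f\wedge f)\circ\Delta_X-\Delta_Y\circ f
\end{equation}
as $\Gamma$-maps $\Sigma^\infty X\to(\Sigma^\infty Y\wedge Y)^{hC_2}$.

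Let $\hat M\to M$ be the restriction to the diagonal of the universal cover of $M\times M$. Its components are indexed by $\pi$, on which $\pi^2=\pi\times\pi$ acts by $(g,h)x=gxh^{-1}$. Choose a $(d-1)$-spherical fibration $\xi$ representing the Spivak tangent fibration. The umkehr map of the diagonal is a stable $\pi^2$-map $\Delta_!$ from $(\tilde M\times\tilde M)_+$ to the Thom space $\hat M^\xi$.

By obstruction theory, $H(\Delta_!)$ lies in $H^{2d}(M\times M;H_{2d}(D_2\hat M^\xi))$. Evaluation on the fundamental class identifies this with the group generated by pairs $(x,y)\in\pi^2$, subject to
\[
(x,y)=w(gh)\,(gxh^{-1},gyh^{-1}),\qquad (x,y)=(-1)^d(y,x).
\]
Its quotient by the pairs $(x,x)$ is $\tilde Q_d(\pi)$, and $\mu_M$ is the image of $H(\Delta_!)$.

The assignment $(x,y)\mapsto w(x)[x^{-1}y]$ identifies $\tilde Q_d(\pi)$ with the coinvariants of $[g]\mapsto(-1)^dw(g)[g^{-1}]$ on the free abelian group on the nontrivial classes.\footnote{The sign $w(g)$ does not appear in \cite{Klein,KN}. It has no effect on orientable complexes or on $\bar Q(\pi)$.} This is a sum of cyclic groups. The transfer is injective on the sum of the infinite ones and kills the others, which gives the description of its kernel in the introduction.

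\subsection{Traces}
Group rings carry the involution $\bar g=g^{-1}$ unless stated otherwise. We use it to pass between left and right modules. For an endomorphism $f$ of a finitely generated free $\F\pi$-module, let $\tr f\in\bar Q(\pi)$ be the class of the sum of its diagonal entries. Then
\[
\tr 1=0,\qquad \tr(fg)=\tr(gf),\qquad \tr f^*=\tr f,\qquad \tr(f^2)=\Phi\tr f .
\]
For the last formula, write $f$ as a sum of matrices having one nonzero entry, equal to a group element. The cross terms cancel in pairs.

A map of the form $\chi+\chi^*$ is called \emph{even}. If $s=s^*$, then $\tr(s\chi^*)=\tr(\chi s)$. Hence
\begin{equation}\label{eq:even}
\tr(se)=0\qquad\text{if $s$ is self-adjoint and $e$ is even.}
\end{equation}
The inverse of an even isomorphism $e$ is even, since $e^{-1}=e^{-1}e(e^{-1})^*$.

\subsection{Visible $L$-theory}
Let $k$ be a commutative ring and $\Lambda=k\pi$. A \emph{complex} means a bounded complex of finitely generated free $\Lambda$-modules. Quadratic and visible structures on $C$ are the elements of
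\[
Q_d(C)=H_d\big((C\otimes_kC)_{h(C_2\times\pi)}\big),\qquad
VQ^d(C)=H_d\big(((C\otimes_kC)^{hC_2})_{h\pi}\big).
\]
A visible structure $\varphi$ has an underlying chain map $\varphi_0\colon C^{d-*}\to C$, and it is \emph{Poincar\'e} if $\varphi_0$ is an equivalence. If $\varphi=N\psi$, then $\varphi_0=(1+T)\psi_0$. The cobordism groups of Poincar\'e structures are $L_d(\Lambda)$ and $VL^d(\Lambda)$.

The diagonal of $\tilde M$, evaluated on $[M]$, defines a visible Poincar\'e structure $\varphi_M$ on $C_*(\tilde M;k)$. Here $k=\F$, or $k=\Z$ if $M$ is oriented.

We use three facts, for which see \cite{Weiss}, \cite[Part I, \S\S2--5]{ATS} and \cite[\S\S9, 14]{Ranicki}.
\begin{enumerate}
\item[(V1)] There are a spectrum $\hat{\mathbb L}(k)$ and an exact sequence, natural in $\pi$,
\[
L_d(k\pi)\xrightarrow{N}VL^d(k\pi)\to H_d(B\pi;\hat{\mathbb L}(k)).
\]
\item[(V2)] A null-cobordant visible Poincar\'e complex is equivalent to the algebraic boundary $\partial(E,\phi)$ of a $(d+1)$-dimensional visible complex. The boundary commutes with extension of $k$, and $\partial(E,0)$ is hyperbolic.
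\item[(V3)] Each element of $L_{2n+1}(\Lambda)$ comes from an isometry $U=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ of a hyperbolic $(-1)^n$-quadratic form. Up to signs, the corresponding complex $C(U)$ is $\gamma^*\colon C_{n+1}\to C_n$, and the only nonzero component of $\psi_0$ is $\alpha\colon C^n\to C_{n+1}$.
\end{enumerate}

\begin{lem}\label{lem:acyclic}
Let $u\colon VL^d(k\pi)\to\bar Q(\pi)$ be a homomorphism, defined for all groups and natural in $\pi$. If $uN=0$ for all groups, then $u=0$.
\end{lem}

\begin{proof}
By \cite{BCM}, every group embeds in an acyclic group by a map which is injective on conjugacy classes, and hence on $\bar Q$. So we may assume that $\pi$ is acyclic. By (V1), $VL^d(k\pi)$ is then the sum of the images of $L_d(k\pi)$ and $VL^d(k)$. The map $u$ kills the second image because $\bar Q$ of the trivial group is zero.
\end{proof}

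\subsection{Assembly}\label{sec:assembly}
All $K$-theory spectra are nonconnective. Let $K_R$ be the functor taking a groupoid to the $K$-theory of its $R$-linearization. A homotopy invariant functor $E$ from groupoids to spectra defines homology groups $H^G_*(Y;E)$ of $G$-CW complexes, with assembly maps to $\pi_*E(G)$. If $G'\to G$ is injective on the stabilizers of a $G'$-complex $Y'$, there is an induction isomorphism
\[
H^{G'}_*(Y';E)\cong H^G_*(G\times_{G'}Y';E)
\]
compatible with assembly. See \cite{Lueck}.

Let $\underline E\pi$ and $E_{vc}\pi$ be the classifying spaces for the finite and the virtually cyclic subgroups. The Farrell--Jones conjecture with coefficients in $R$ says that $H_n^\pi(E_{vc}\pi;K_R)\to K_n(R\pi)$ is bijective. We only use the case $n=1$, together with the following facts.
\begin{enumerate}
\item[(K1)] The map $H^\pi_n(\underline E\pi;K_R)\to H^\pi_n(E_{vc}\pi;K_R)$ has a retraction which is natural in $R$ \cite{Bartels,LS}. It is bijective for $R=\Q$ \cite{Lueck}.
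\item[(K2)] For $F$ finite, $K_i(\Q F)=0$ for $i<0$, and $K_i(\Z F)=0$ for $i<-1$ \cite{Carter}.
\item[(K3)] For $F$ finite, the quotient of $\Wh(F)$ by the rationally trivial elements is torsion free, and the involution acts trivially on it. This is due to Wall; see \cite[Ch.~7]{Oliver}.
\item[(K4)] The fiber of $K(\Sph[G])\to K(\Z G)$ is $1$-connected for every group $G$; see \cite{DGM}, and \cite[\S9]{BGT} for negative degrees.
\end{enumerate}

\section{Algebraic self-intersection}\label{sec:m}

In this section $k$ is a commutative $\F$-algebra. Let $O$ be the quotient of $\Lambda\otimes_k\Lambda$ by the span of the elements $x\otimes x$ with $x\in\pi$. It is a $(C_2\times\pi^2)$-module on whose basis $C_2$ acts freely. Thus $O_{hC_2}\simeq O^{hC_2}\simeq O^{C_2}$, and
\begin{equation}\label{eq:O}
H_0\big((O^{hC_2})_{h\pi^2}\big)\cong\bar Q(\pi)\otimes k,\qquad x\otimes y+y\otimes x\mapsto[x^{-1}y].
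\end{equation}

Let $(C,\varphi)$ be a $d$-dimensional visible Poincar\'e complex. Choose a homotopy inverse $\theta\colon C\to C^{d-*}$ of $\varphi_0$. We also view $\theta$ as a $\pi^2$-equivariant chain map $C\otimes_kC\to\Lambda[d]$.

\begin{defn}
The \emph{self-intersection} $m(C,\varphi)\in\bar Q(\pi)\otimes k$ is the image of the external square $\varphi\times\varphi\in VQ^{2d}(C\otimes_kC)$ under
\[
VQ^{2d}(C\otimes_kC)\xrightarrow{\theta_*}H_0\big(((\Lambda\otimes_k\Lambda)^{hC_2})_{h\pi^2}\big)\to H_0\big((O^{hC_2})_{h\pi^2}\big).
\]
\end{defn}

Homotopic chain maps induce the same map on visible structures, so $m$ depends only on the homotopy type of $(C,\varphi)$. It is natural in $\pi$ and in $k$. It is additive for orthogonal sums, because $\theta$ vanishes on the mixed summands of $C\otimes_kC$.

\begin{prop}\label{prop:mu=m}
For every Poincar\'e complex, $\mu_M=m(C_*(\tilde M;\F),\varphi_M)$.
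\end{prop}

\begin{proof}
Put $Y=\hat M^\xi$, and let $u\colon\tilde C_*(Y;\F)\to\Lambda[d]$ be the projection to the lowest homology group. The class $\theta=u\circ\Delta_!$ in $H^d(M\times M;\Lambda)$ is Poincar\'e dual to $\Delta_*[M]$. In terms of chain maps this says that $\varphi_0\theta\varphi_0\simeq\varphi_0$. So $\theta$ is a homotopy inverse of $\varphi_0$.

Apply chains to \eqref{eq:hopf} with $f=\Delta_!$. Compose with $u\otimes u$ and the projection to $O$, take homotopy orbits for $\pi^2$, and evaluate on $[M]\times[M]$. By \S\ref{sec:obs} and \eqref{eq:O}, the left side gives $\mu_M$.

The diagonal of $\tilde M\times\tilde M$ is the product of the diagonals of the factors. So the first term on the right gives $\theta_*(\varphi_M\times\varphi_M)$, which is $m$. Finally, $Y$ is a wedge $\bigvee_{x\in\pi}Y_x$, and $\Delta_Y$ factors equivariantly through $\bigvee_xY_x\wedge Y_x$. The latter maps to zero in $O$, so the second term vanishes.
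\end{proof}

\begin{lem}\label{lem:quadratic}
Let $(C,\psi)$ be a quadratic Poincar\'e complex over $\F\pi$, and let $\varphi_0=\psi_0+\psi_0^*$. For any homotopy inverse $\theta$ of $\varphi_0$,
\begin{equation}\label{eq:formula}
m(C,N\psi)=\tr(\varphi_0\theta^*\psi_0\theta),
\end{equation}
where the trace is summed over all degrees. This element is fixed by $\Phi$.
\end{lem}

\begin{proof}
The norm factors through the strict $C_2$-invariants of $C\otimes C$, where the external product is the ordinary tensor product. Hence $m$ is the image under $\theta\otimes\theta$ of
\[
\varphi_0\otimes\varphi_0=(1+T\otimes T)(\psi_0\otimes\varphi_0).
\]
Write $\psi_0=\sum x_i\otimes x_i'$ and $\varphi_0=\sum y_j\otimes y_j'=\sum y_j'\otimes y_j$. By \eqref{eq:O},
\[
m=\sum_{i,j}\big[\,\overline{\theta(x_i,y_j)}\,\theta(x_i',y_j')\,\big].
\]
This is the trace of $y\mapsto\sum\overline{\theta(x_i,y)}\,\theta(x_i',y_j')\,y_j$, which is $\varphi_0\theta^*\psi_0\theta$.

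The map $\theta_1=\theta\varphi_0\theta^*$ is an even homotopy inverse of $\varphi_0$, and \eqref{eq:formula} says that $m=\tr(\psi_0\theta_1)$. Applying \eqref{eq:formula} with $\theta_1$ in place of $\theta$ gives
\[
m=\tr\big((\psi_0\theta_1)^2\big)+\tr\big((\psi_0^*\theta_1\psi_0)\,\theta_1\big).
\]
The first term is $\Phi m$, and the second is zero by \eqref{eq:even}.
\end{proof}

\begin{lem}\label{lem:cobordism}
The self-intersection defines a natural homomorphism $m\colon VL^d(\F\pi)\to\bar Q(\pi)$.
\end{lem}

\begin{proof}
By additivity and (V2), it suffices to show that $m(\partial(E,\phi))=0$. Extend scalars to $\F[t]$ and consider the polynomial
\[
p(t)=m(\partial(E[t],t^2\phi))\in\bar Q(\pi)[t].
\]
After inverting $t$, multiplication by $t$ is an automorphism of the underlying complex which carries $\phi$ to $t^2\phi$. So $p(t)$ is the constant $m(\partial(E,\phi))$. Now $p(0)$ is the invariant of a hyperbolic complex. By \eqref{eq:formula} this is the trace of a projection onto a free summand, which is zero.
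\end{proof}

Call $g\ne1$ \emph{periodic} if it is conjugate to $g^{2^r}$ for some $r\ge1$. The least such $r$ is its \emph{period}.

\begin{cor}\label{cor:frob}
For every Poincar\'e complex, $\Phi\mu_M=\mu_M$. In particular, $\mu_M$ is a sum of classes of real periodic elements.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:quadratic} and \ref{lem:cobordism}, we may apply Lemma \ref{lem:acyclic} to $\Phi m-m$. This gives the first claim. The support of $\mu_M$ is then a finite set of real classes which is contained in its own image under squaring. So squaring permutes it.
\end{proof}

\section{Dickson invariants}\label{sec:dickson}

Let $\psi$ be a square matrix over $\F\pi$ such that $\lambda=\psi+\psi^*$ is invertible. An isometry of this quadratic form is an invertible matrix $U$ with
\[
U^*\psi U=\psi+Z+Z^*
\]
for some $Z$.

\begin{defn}
The \emph{Dickson invariant} of $U$ is $D(U)=\tr(\lambda^{-1}Z)\in\bar Q(\pi)$. For an isometry over $\Z\pi$ it is defined by reduction modulo $2$.
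\end{defn}

The matrix $Z$ is unique up to a self-adjoint one, so by \eqref{eq:even} its choice does not matter. Adding $\chi+\chi^*$ to $\psi$ adds $U^*\chi U+\chi$ to $Z$. This does not change $D(U)$ either, since $U\lambda^{-1}U^*=\lambda^{-1}$. Thus $D$ is invariant under isomorphisms of forms. It is also additive for orthogonal sums.

For the hyperbolic form $\psi=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $U$ as in (V3), the matrices $\alpha^*\gamma$, $\beta^*\delta$ and $\gamma\delta^*$ are even, and
\[
\alpha^*\delta+\gamma^*\beta=1=\alpha\delta^*+\beta\gamma^* .
\]
One can take $Z$ to be block lower triangular with off-diagonal block $\beta^*\gamma$. This gives the analogue of Dickson's classical formula,
\begin{equation}\label{eq:dickson}
D(U)=\tr(\beta^*\gamma).
\end{equation}

\begin{lem}\label{lem:m=D}
We have $m(C(U))=D(U)$.
\end{lem}

\begin{proof}
The maps $\delta^*\colon C_{n+1}\to C^n$ and $\delta\colon C_n\to C^{n+1}$ form a self-adjoint chain map $\theta$, and $\beta$ is a homotopy from $\varphi_0\theta$ to the identity. By \eqref{eq:formula},
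\[
m=\tr\big((\alpha\delta^*)^2\big)=\tr(\alpha\delta^*)+\tr\big((\gamma^*\alpha)(\delta^*\beta)\big).
\]
The last term vanishes by \eqref{eq:even}, and $\tr(\alpha\delta^*)=\tr(\beta\gamma^*)=\tr(\beta^*\gamma)$.
\end{proof}

The next result extends to group rings the fact that the determinant of an integral orthogonal matrix is determined by its Dickson invariant. It is where both orientability and the congruence $d\equiv1\pmod4$ are used.

\begin{prop}\label{prop:D=eta}
Let $U$ be an isometry of a nonsingular $(+1)$-quadratic form on a finitely generated free $\Z\pi$-module. Then $D(U)=\bar\eta[U]$.
\end{prop}

\begin{proof}
For a finitely generated free $\Sph[\pi]$-module $P$, let $P^*$ be its dual, and put
\[
B(P)=(P\wedge P)_{h\pi}\simeq\hom_{\Sph[\pi]}(P^*,P),
\]
with $C_2$ exchanging the factors. The smash square of the $\pi^2$-equivariant evaluation map $P\wedge P^*\to\Sph[\pi]$ gives a $C_2$-equivariant pairing
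\begin{equation}\label{eq:pairing}
B(P)\wedge B(P^*)\to\Sph[\pi\times\pi]_{h\pi^2}\simeq\Sph[LB\pi]\to\Sph[\bar\pi].
\end{equation}
Here $C_2$ acts on $\bar\pi$ by inversion. The pairing is natural for equivalences in $P$. Nonequivariantly, it sends $(\kappa,\lambda)$ to the trace of $\kappa^*\lambda$.

The homotopy category of such modules is the category of finitely generated free $\Z\pi$-modules. Since $B(P^*)$ is connective, $\pi_0(B(P^*)_{hC_2})$ is the group of $(+1)$-quadratic forms on $\pi_0P$. So $U$ lifts to a loop in the space of pairs $(P,\psi)$, where $\psi\in\Omega^\infty(B(P^*)_{hC_2})$ is such that the map $\lambda\colon P\to P^*$ underlying $N\psi$ is an equivalence.

Transporting $N\psi$ along $\lambda^{-1}$ gives a point $\kappa\in\Omega^\infty(B(P)^{hC_2})$ with $\kappa^*\simeq\lambda^{-1}$, naturally in $(P,\psi)$. Pairing $\kappa$ with $\psi$ by \eqref{eq:pairing} turns our loop into an element
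\[
\nu\in\pi_1\big(\Sph[\bar\pi]_{hC_2}\big).
\]
We compute its transfer in $\pi_1\Sph[\bar\pi]=\F\langle\bar\pi\rangle$ in two ways.

First, by naturality of the transfer, it is obtained by pairing $\kappa$ with $\lambda$. It is therefore the trace of the identity of $P$, taken along a loop of modules with monodromy $U$. This is the topological Dennis trace of $U$. So on nontrivial classes the transfer of $\nu$ is $\eta[U]$.

Second, $\Sph[\bar\pi]_{hC_2}$ splits according to the orbits of inversion. A free orbit contributes a multiple of $[g]+[g^{-1}]$ to the transfer, and this vanishes in $\bar Q(\pi)$. A real class contributes a summand
\[
\pi_1\Sph[BC_2]=\pi_1\Sph\oplus H_1(BC_2;\Z).
\]
On $\pi_1\Sph$ the transfer is multiplication by $2$, hence zero. It sends the generator of $H_1(BC_2;\Z)$ to the class of a transposition, which generates $\pi_1\Sph=\Sigma_\infty^{\mathrm{ab}}$. Consequently $\bar\eta[U]$ is the sum of the nontrivial real classes at which the Hurewicz image of $\nu$ in $H_1(C_2;\Z\langle\bar\pi\rangle)$ is nonzero.

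The Hurewicz image is computed by replacing $B(P^*)$ with $b=\pi_0B(P^*)$. The homotopy orbits then become the complex
\[
b\xleftarrow{1-T}b\xleftarrow{1+T}\cdots .
\]
Our loop is given by a $0$-chain $\psi$ and a $1$-chain $Z$ with $Z-Z^*=U^*\psi U-\psi$. Pairing with $\kappa$ is the map $b\to\Z\langle\bar\pi\rangle$ which sends $\chi$ to the Hattori--Stallings trace of $\lambda^{-1}\chi$. Up to sign, the Hurewicz image is thus represented by the trace of $\lambda^{-1}Z$. Being a $1$-cycle, this trace is invariant under inversion, so only its real classes survive in $\bar Q(\pi)$. Their sum is $D(U)$.
\end{proof}

\section{The sign trace and squaring}\label{sec:sign}

By Corollary \ref{cor:frob}, we only need the part of the sign trace which survives repeated squaring. We first show that this part is seen over $\Q\pi$.

\begin{prop}\label{prop:rational}
Let $x\in\Wh(\pi)$ be rationally trivial and let $g\in\pi$ be periodic. Then $[g]$ does not occur in $\Phi^n\eta(x)$ for large $n$.
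\end{prop}

\begin{proof}
Let $r$ be the period of $g$, and let $A$ be a cyclic group of order $2^r-1$ with generator $a$. Define a based map $f\colon\bar\pi_+\to A_+$ by
\[
f[h]=a^{2^i}\quad\text{if $h^{2^n}$ is conjugate to $g^{2^{n+i}}$ for large $n$.}
\]
All other classes go to the base point. The integer $i$ is well defined modulo $r$, and $f$ commutes with squaring. For large $n$, the coefficient of $[g]$ in $\Phi^n\eta(x)$ is one of the coefficients of $f_*\eta(x)\in\F\langle A\rangle$. So it suffices to show that $f_*\eta(x)=0$.

In this proof $\THH$ and $\TC$ are completed at $2$. The cyclotomic Frobenius of $\THH(\Sph[\pi])$ is induced by the map $LB\pi\to(LB\pi)^{hC_2}$ which traverses a loop twice \cite[\S IV.3]{NikolausScholze}. In the same way, a based set with a self-map has a $2$-typical cyclotomic suspension spectrum. Hence
\[
\Sph[LB\pi]\to\Sph[\bar\pi]\xrightarrow{f}\Sph[A]\leftarrow\Sph[LBA]
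\]
are cyclotomic maps. The last one is a $2$-adic equivalence because $A$ has odd order. Smashing with $\THH(R)$ and using the cyclotomic trace, we obtain maps
\[
\ell_R\colon K(R[\pi])\to\TC(R[\pi])\to\TC(R[A]),
\]
natural in the connective ring spectrum $R$.

Lift $x$ to an element of $K_1(\Sph[\pi])=K_1(\Z\pi)$ which vanishes in $K_1(\Q\pi)$. By construction, $\ell_\Sph(x)$ maps to $f_*\eta(x)$ in $\pi_1\THH(\Sph[A])$. By (K4) and the Dundas--Goodwillie--McCarthy theorem \cite{DGM}, the map
\[
\TC(\Sph[A])\to\TC(\Z A)\simeq\TC(\Z_{(2)}A)
\]
is injective on $\pi_1$. It remains to show that $\ell_{\Z_{(2)}}(x)=0$.

Let $L_{K(1)}$ denote $K(1)$-localization at the prime $2$. Bhatt, Clausen and Mathew prove that $L_{K(1)}K(B)\simeq L_{K(1)}K(B[\frac12])$ for every associative ring $B$ \cite[thm.~1.1]{BhCM}. Taking $B=\Z_{(2)}\pi$, we see that $x$ vanishes in $\pi_1L_{K(1)}K(\Z_{(2)}\pi)$. So $\ell_{\Z_{(2)}}(x)$ lies in the kernel of
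\begin{equation}\label{eq:K1}
\pi_1\TC(\Z A)\to\pi_1L_{K(1)}\TC(\Z A).
\end{equation}

We claim that \eqref{eq:K1} is injective. The $2$-adic group ring of $A$ is a product of rings of integers $\mathcal O$ in finite extensions $F$ of $\Q_2$. By Hesselholt and Madsen \cite{HM}, the connective cover of $\TC(\Z A)$ is the product of the $2$-completions of the spectra $K(\mathcal O)$. Passing to a connective cover does not change $L_{K(1)}$. For each factor we have
\[
K_1(\mathcal O)^\wedge_2=(\mathcal O^\times)^\wedge_2\subset(F^\times)^\wedge_2\cong\pi_1L_{K(1)}K(F).
\]
The last isomorphism is the Quillen--Lichtenbaum theorem for a field of $2$-cohomological dimension two \cite{RO}. This proves the claim.
\end{proof}

\begin{cor}\label{cor:finite}
Let $F$ be finite and let $y\in K_1(\Z F)$. If $2(y+y^*)$ vanishes in $K_1(\Q F)$, then $\Phi^n\eta(y)=0$ for large $n$.
\end{cor}

\begin{proof}
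By (K3), the class of $y$ in $\Wh(F)$ is rationally trivial. For large $n$, every nontrivial $2^n$-th power in $F$ is periodic. Apply Proposition \ref{prop:rational}.
\end{proof}

A general group may have no useful finite quotients. We get around this by lifting a homology class to another group, which has them.

\begin{prop}\label{prop:FJ}
Let $\pi$ be a finitely generated group satisfying the Farrell--Jones conjecture with coefficients in $\Z$ and $\Q$. Let $x\in\Wh(\pi)$ satisfy $x^*=-x$. Then $x=x_1+x_2$, where $x_1$ is rationally trivial and $\Phi^n\eta(x_2)=0$ for large $n$.
\end{prop}

\begin{proof}
\emph{Step 1: a two-dimensional complex.}
Lift $x$ to $K_1(\Z\pi)$. Then $x+x^*$ is self-dual and is the class of a unit $\pm g$, so $2(x+x^*)=0$. Up to sign, the involution is induced by duality of modules, which is a natural self-equivalence of the functor $K_R$. It therefore acts on all the homology groups below.

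By the hypothesis and (K1), there is a class $z\in H^\pi_1(\underline E\pi;K_\Z)$ with the same image as $x$ in $K_1(\Q\pi)$, and
\begin{equation}\label{eq:z}
2(z+z^*)=0\quad\text{in homology with coefficients in }K_\Q .
\end{equation}
By (K2), the inclusion of the $2$-skeleton of $\underline E\pi$ is surjective on $H_1^\pi(-;K_\Z)$ and injective on $H^\pi_1(-;K_\Q)$. Since $\pi$ is finitely generated, the $2$-skeleton is the directed union of its connected cocompact subcomplexes. So we may assume that $z\in H_1^\pi(Y;K_\Z)$ for such a subcomplex $Y$, and that \eqref{eq:z} holds on $Y$.

\emph{Step 2: replacing disks by surfaces.}
Let $\pi/F_i\times D^2$ be the $2$-cells of $Y$. Let $\Sigma$ be a torus with an open disk removed. Form $\bar Y$ from the $1$-skeleton $Y^1$ by attaching the spaces $\pi/F_i\times\Sigma$ along the attaching maps of the $2$-cells. A map $\Sigma\to D^2$ which is the identity on the boundary induces $\bar Y\to Y$.

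The boundary of $\Sigma$ is a commutator, so it is stably null as a based map. Hence $\Sph[\Sigma]\to\Sph[D^2]$ has a section under $\Sph[S^1]$. The homology spectrum of $Y$ is obtained from that of $Y^1$ by a pushout along the maps $E(F_i)\wedge S^1_+\to E(F_i)\wedge D^2_+$, and similarly for $\bar Y$. It follows that
\[
H_*^\pi(\bar Y;E)\to H_*^\pi(Y;E)
\]
has a section which is natural in $E$. Thus $z$ lifts to a class on $\bar Y$ which still satisfies \eqref{eq:z}.

\emph{Step 3: a new group.}
Let $X$ be the universal cover of the graph $Y^1$. The action of $\pi$ lifts to an action on $X$ of an extension $G_1$ of $\pi$ by $\pi_1Y^1$. This action is cocompact with finite stabilizers, so $G_1$ is finitely generated and virtually free.

Lift the $i$-th attaching loop to a path $l_i\colon\mathbb R\to X$ with $l_i(s+1)=\gamma_il_i(s)$, where $\gamma_i\in\pi_1Y^1$. The group $F_i$ lifts uniquely to a subgroup of $G_1$ fixing $l_i$, and by uniqueness this subgroup commutes with $\gamma_i$. Put
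\[
G=\big\langle\, G_1,a_i,b_i\ \big|\ [a_i,b_i]=\gamma_i,\ [a_i,F_i]=[b_i,F_i]=1\,\big\rangle .
\]
Extend $G_1\to\pi$ to $p\colon G\to\pi$ by killing the $a_i$ and $b_i$.

We have homomorphisms $F_i\times\pi_1\Sigma\to G$. Use the paths $l_i$ to attach the spaces $G\times_{F_i\times\pi_1\Sigma}\tilde\Sigma$ to $G\times_{G_1}X$. The result is a $G$-complex $Y'$ with $\pi\times_GY'=\bar Y$. Its stabilizers are conjugates of images of finite subgroups of $G_1$, and $p$ is injective on them.

By induction, $z$ corresponds to a class in $H_1^G(Y';K_\Z)$. Let $x'\in K_1(\Z G)$ be its image under assembly. Then $2(x'+x'^*)$ vanishes in $K_1(\Q G)$, and $x_2=p_*x'$ agrees with $x$ in $K_1(\Q\pi)$. It remains to show that $\Phi^n\eta(x')=0$ for large $n$.

\emph{Step 4: a finite quotient.}
Let $\mathcal T$ be the set of conjugacy classes in $G$ of the images of elements of finite order of $G_1$. It is closed under squaring. By (K4), our homology class lifts to $H_1^G(Y';K_\Sph)$. The Dennis trace commutes with assembly, and for each stabilizer $F$ the components of $LBF$ map into $\mathcal T$. So $\eta(x')$ is supported on $\mathcal T$.

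The group $G_1$ is conjugacy separable \cite{Dyer} and has finitely many conjugacy classes of elements of finite order. Choose a finite quotient $H$ of $G_1$ in which these classes remain distinct. Let $e=|H|$, and define
\[
q\colon G\to H^e\rtimes\Z/e
\]
as follows. On $G_1$ it is the diagonal map. It sends $a_i$ to $(1,\gamma_i,\dots,\gamma_i^{e-1})$, and $b_i$ to the cyclic shift. The commutator of these two elements is $(\gamma_i,\dots,\gamma_i)$, and both commute with the diagonal image of $F_i$. So $q$ is well defined.

Two diagonal elements of $H^e\rtimes\Z/e$ are conjugate only if they are conjugate in $H$. Hence $q$ is injective on $\mathcal T$. Corollary \ref{cor:finite}, applied to $q_*x'$, gives $q_*\Phi^n\eta(x')=0$ for large $n$. Therefore $\Phi^n\eta(x')=0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For an invertible matrix $X$, the matrix $X\oplus(X^*)^{-1}$ is an isometry of a hyperbolic form, and its Dickson invariant is zero by \eqref{eq:dickson}. Proposition \ref{prop:D=eta} then shows that $\bar\eta(x^*)=\bar\eta(x)$ for all $x\in\Wh(\pi)$.

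Under a change of basis or a cobordism, the torsion of the duality map of an algebraic Poincar\'e complex changes by an element $x\pm x^*$ \cite[Part I, \S9]{ATS}. So for $d=4k+1$ we have a natural homomorphism
\[
\bar\eta\circ\tau\colon VL^d(\Z\pi)\to\bar Q(\pi).
\]
Reduction modulo $2$ followed by $m$ is another one. By Proposition \ref{prop:mu=m}, we must show that they agree. By Lemma \ref{lem:acyclic} and (V3), it suffices to compare them on $C(U)$, where $U$ is an isometry of a hyperbolic $(+1)$-quadratic form.

Up to signs, the mapping cone of the duality map of $C(U)$ is
\[
\Lambda^r\xrightarrow{\binom{\alpha}{\gamma}}\Lambda^{2r}\xrightarrow{(\gamma^*\ \alpha^*)}\Lambda^r .
\]
The matrix $U$ carries the standard split sequence to this one, so the torsion is $\pm[U]$. Proposition \ref{prop:D=eta} and Lemma \ref{lem:m=D} give
\[
\bar\eta(\tau(C(U)))=\bar\eta[U]=D(U)=m(C(U)).\qedhere
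\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $d$ is odd, $\tau(M)^*=-\tau(M)$. Under either alternative of Hypothesis \ref{hypo}, we can write $\tau(M)=x_1+x_2$ as in Proposition \ref{prop:FJ}; under the first, take $x_2=0$. By Corollary \ref{cor:frob} and Theorem \ref{thm:B},
\[
\mu_M=\Phi^n\mu_M=\Phi^n\bar\eta(x_1)\qquad\text{for large }n .
\]
Every class occurring on the left is real and periodic. By Proposition \ref{prop:rational}, such a class does not occur on the right once $n$ is large. So $\mu_M=0$, and Klein's theorem provides the embedding.
\end{proof}

For Theorem \ref{thm:C} we need to realize Dickson invariants by spaces. In the next lemma, $\Z\pi$ has the involution $\bar g=w(g)g^{-1}$.

\begin{lem}\label{lem:realize}
Let $\pi$ be finitely presented with orientation character $w$, and let $d=2n+1\ge5$. Let $U$ be an isometry of a nonsingular $(-1)^n$-quadratic form on a finitely generated free $\Z\pi$-module, with $[U]=0$ in $\Wh(\pi)$. Then there is a simple $d$-dimensional Poincar\'e complex $M$, with group $\pi$ and character $w$, such that $\mu_M=D(U)$.
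\end{lem}

\begin{proof}
Adding the negative of the form, with its identity map, we may assume that the form is hyperbolic. Choose a compact smooth $d$-manifold $V$ with group $\pi$ and character $w$, having handles of index at most two. Then $\pi_1\partial V=\pi$.

Wall's realization theorem \cite[thm.~6.5]{Wall} gives a normal cobordism $W\to\partial V\times I$ with surgery obstruction represented by $U$, from the identity to a simple homotopy equivalence $h$. We may assume that $\pi_1W=\pi$. For $d=5$, first add trivial $2$-handles to $V$ and use \cite[thm.~3.1]{CS}. Then
\[
M=V\cup W\cup_hV
\]
is a simple Poincar\'e complex. It has a degree one normal map $f$ to the double $M'$ of $V$, with the same surgery obstruction.

Work with chains over $\F\pi$. The umkehr $f^!$ is induced by a stable $\pi$-map $F$ from $\tilde M'_+$ to $\tilde M_+$. Let $e\colon C_*(\tilde M)\to K$ be the cofiber of $f^!$. The surgery obstruction is represented by $(K,\psi)$ with $\psi=e_*H(F)[M']$; see \cite[Part II]{ATS} and \cite{CR}. Since $ef^!\simeq0$, equation \eqref{eq:hopf} gives $e_*\varphi_M=N\psi$.

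Under the equivalence $(e,f)\colon C_*(\tilde M)\simeq K\oplus C_*(\tilde M')$, the mixed component of $\varphi_M$ factors through $ef^!$ and is zero. So $\varphi_M=N\psi\oplus\varphi_{M'}$. Proposition \ref{prop:mu=m} and Lemmas \ref{lem:cobordism} and \ref{lem:m=D} now give $\mu_M=D(U)+\mu_{M'}$. Finally, $\mu_{M'}=0$ because $M'$ is a smooth manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
That (ii) implies (i) follows from Corollary \ref{cor:frob}. Assume (i). Squaring permutes the support of $y$, so $y$ is a sum of cycles
\[
[g]+[g^2]+\dots+[g^{2^{r-1}}],
\]
where $g$ is real and periodic of period $r$. Consider one such cycle.

The order of $g$ is odd or infinite. Let $C=\langle g\rangle$ in the first case, and let $C=\Z[\frac12]\supset\Z=\langle g\rangle$ in the second. Form the finitely presented group
\[
A_g=C\rtimes(\Z\times C_2),
\]
where the generator $t$ of $\Z$ acts by the $2^r$-th power and the generator $a$ of $C_2$ acts by inversion. The elements $b_j=ag^{2^j}$ are involutions, and $b_jab_j=b_{j+1}$. Over $\Z A_g$ put
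\[
\psi_j=\begin{pmatrix}a&1\\0&b_j\end{pmatrix},\qquad
E_j=\begin{pmatrix}1&-b_j\\0&1\end{pmatrix},\qquad
Z_j=\begin{pmatrix}0&-g^{2^j}\\0&0\end{pmatrix}.
\]
Each $\psi_j$ is a $(-1)$-quadratic form with $\psi_j-\psi_j^*=\lambda=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Multiplying out gives
\[
E_j^*\psi_jE_j=\psi_{j+1}+Z_j+Z_j^*,\qquad t^{-1}\psi_rt=\psi_0 .
\]
So $U=E_0E_1\cdots E_{r-1}t$ is an isometry of $\psi_0$ with trivial Whitehead torsion. Its matrix $Z$ is $\sum_jV_j^*Z_jV_j$, where $V_j=E_{j+1}\cdots E_{r-1}t$. Each $V_j$ preserves $\lambda$, so
\begin{equation}\label{eq:example}
D(U)=\sum_{j<r}\tr(\lambda^{-1}Z_j)=\sum_{j<r}[g^{2^j}].
\end{equation}

Two powers of $g$ which are conjugate in $A_g$ are already conjugate in $\pi$. If two elements of $\pi$ become conjugate in $\pi*_{\langle g\rangle}A_g$, then they are joined by a chain of elements of $\langle g\rangle$ in which consecutive terms are conjugate in one of the factors. Hence the inclusion of $\pi$ in the amalgam is injective on conjugacy classes.

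Repeat this for each cycle in $y$, and call the resulting group $\pi'$. The orthogonal sum of the isometries constructed above has Dickson invariant $j_*y\in\bar Q(\pi')$. For $d\equiv3\pmod4$, apply Lemma \ref{lem:realize} with $w$ trivial.

For $d\equiv1\pmod4$, replace $\pi'$ by $\pi'\times C_2$, and let $w$ be the projection to the second factor. Its generator $c$ is central and satisfies $\bar c=-c$. Multiplication by $c$ turns a $(-1)$-quadratic form into a $(+1)$-quadratic form with the same isometries. It multiplies both $\lambda$ and $Z$ by $c$, so it preserves Dickson invariants. Apply Lemma \ref{lem:realize} again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Apply \eqref{eq:example} and Lemma \ref{lem:realize} to the group $A_g=\Z[\frac12]\rtimes(\Z\times C_2)$ with $r=1$. If $d\equiv1\pmod4$, use $A_g\times C_2$ as above. These groups are metabelian, their nontrivial torsion elements have order two, and $\mu_M=[g]$.
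\end{proof}

\begin{rem}
The same isometry is defined over the HNN extension of this $A_g$ in which $g$ becomes conjugate to $t$. There $g$ dies in every finite quotient \cite{Baumslag}. So a nonzero diagonal obstruction can be invisible in all finite quotients of the fundamental group.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:E}]
For even $d$, the obstruction of an orientable complex vanishes by \cite{KN}, as noted in the introduction. For $d\equiv1\pmod4$, use Theorem \ref{thm:A}. For $d\equiv3\pmod4$, the complex of Corollary \ref{cor:D} satisfies Hypothesis \ref{hypo} and has $\mu_M\ne0$.
\end{proof}

\end{document}
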